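\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\id}{{\mathrm{Id}}}
\newcommand{\inv}{^{-1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Bohr recurrence in nilsystems via weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

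\begin{abstract}
Host, Kra, and Maass proved that every set of Bohr recurrence is a set of
recurrence for minimal nilsystems. We give a short proof that uses none of
the structure theory of nilmanifolds. It consists of two applications of an
elementary form of Mautner's lemma, followed by the spectral theorem for a
compact operator. We also adapt the argument to several commuting
translations of a nilmanifold.
\end{abstract}

\maketitle

\section{Rotations and recurrence}

Birkhoff's recurrence theorem says that a homeomorphism of a compact metric
space always brings some point back arbitrarily close to itself. One may ask
for the return times to lie in a prescribed set of integers. Rotations give
obvious obstructions to this, and Katznelson~\cite{katznelson} asked whether
they give the only ones (see~\cite{GKR} for the history). Host, Kra, and
Maass~\cite[Theorem~4.1]{HKM} showed that nilsystems give no new obstruction.
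The purpose of this article is to give a simpler proof of their result
(Theorem~\ref{th:main}).

There are two proofs in~\cite{HKM}. The topological one covers every minimal
$s$-step nilsystem $G/\Gamma$. It is an induction on $s$, and rests on a
density property of commutators that is checked in Mal'cev coordinates. The
other starts from the fact that functions orthogonal to all eigenfunctions
have correlations tending to zero, which is quoted there for connected
$G$~\cite{AGH} and for $s=2$~\cite{HKM1}. For general ergodic nilsystems,
this decay was proved by Griesmer~\cite{griesmer}, by Frantzikinakis and
Kuca~\cite{FK} using degree lowering for uniformity seminorms, and by
Ackelsberg, Richter, and Shalom~\cite{ARS} using a method of
Parry~\cite{parry}. Building on~\cite{ARS}, Hern\'andez~\cite{hernandez}
removed the ergodicity assumption.

The shortest earlier route that we know goes through~\cite{ARS}, where the
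spectral type is completely determined. This too is an induction on $s$, with
a separate argument for $s=2$. It needs the rationality and connectedness of
the commutator subgroups, a decomposition along the characters of the last of
these, a proof from minimality that a commutator map is onto, and Parry's
criterion for Lebesgue spectrum.

None of these ingredients is used in Section~\ref{sec:main}. We build no
factors and do not identify the eigenfunctions. Instead, we look at the weak
limits of the iterates of a function, and show that the transformation
commutes with all small translations on the space that these limits generate
(Proposition~\ref{prop:split}). This holds in any unitary representation of a
nilpotent Lie group. The lattice is needed only at the end, to make averaging
over small translations a compact operator.

The tools are classical, and what is new here is their use to bypass the
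structure theory. Lemma~\ref{lem:shear} is the unipotent case of the Mautner
phenomenon~\cite{mautner, moore}; for fixed vectors it appears in essentially
this form in~\cite{EW}, and its use for weak limits is familiar from proofs
of the Howe--Moore Theorem~\cite{HM, BM}. Lemma~\ref{lem:faithful} is a
special case of Moore's theorem~\cite{moore}, and for connected groups
Proposition~\ref{prop:split} is closely related to the much deeper results
of~\cite{HM, moore}. The averaging operators are those of~\cite{GGPS}, and
the final passage from decay to recurrence
follows~\cite[Section~4.2]{HKM}. We prove all of these steps, assuming only
textbook facts on Lie groups and Hilbert spaces.

Section~\ref{sec:commuting} is not needed for Theorem~\ref{th:main}. It
carries the method over to $\Z^d$-actions (Theorem~\ref{th:Zd}). For these,
Donoso, Hern\'andez, and Maass~\cite{DHM} treated the case that the identity
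component of $G$ is abelian and left the general case open.

Throughout, $\N=\{1,2,\dots\}$, Lie groups may be disconnected, Hilbert spaces
are complex, and unitary representations are strongly continuous.

\section{From rotations to nilsystems}
\label{sec:main}

\subsection{Bohr recurrence}

\begin{definition}
A set $R\subset\N$ is a \emph{set of Bohr recurrence} if, given $\ve>0$ and
finitely many complex numbers $\lambda_1,\dots,\lambda_k$ of modulus $1$, some
$n\in R$ satisfies $|\lambda_j^n-1|<\ve$ for $1\leq j\leq k$.
\end{definition}

This $n$ can be taken as large as we like: adding $e^{2\pi i/m}$ to the list
and decreasing $\ve$ forces $m$ to divide $n$.

\subsection{Nilsystems}

An \emph{$s$-step nilmanifold} is a quotient $X=G/\Gamma$ of an $s$-step
nilpotent Lie group by a discrete cocompact subgroup. Together with a
translation $T\colon x\mapsto\tau\cdot x$, where $\tau\in G$, it forms an
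\emph{$s$-step nilsystem}.

\begin{theorem}[Host, Kra, and Maass~\mbox{\cite[Theorem~4.1]{HKM}}]
\label{th:main}
Let $R\subset\N$ be a set of Bohr recurrence, let $s\geq1$, and let $(X,T)$ be
an $s$-step nilsystem. For every nonempty open set $U\subset X$, there exists
$n\in R$ with $U\cap T^{-n}U\neq\emptyset$.
\end{theorem}

In~\cite{HKM} the system is assumed to be minimal, but our proof has no use
for this hypothesis.

We write $G_0$ for the identity component of a Lie group $G$ and $\fg$ for its
Lie algebra. The subgroup $G_0$ is open, normal, and generated by $\exp\fg$.
For $a\in G$ and $Y\in\fg$ we have
$$
a\exp(Y)a\inv=\exp(\Ad_aY)\quad\text{and}\quad\Ad_{\exp Y}=e^{\ad Y}.
$$
In particular, if $\Ad_a=\id$ then $a$ commutes with $G_0$. When $G$ is
$s$-step nilpotent, the series $\fg_1=\fg$, $\fg_{j+1}=[\fg,\fg_j]$ reaches
$\{0\}$. Moreover $(\Ad_a-\id)^s=0$, because $\Ad_a-\id$ is the differential at
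$1_G$ of the map $g\mapsto aga\inv g\inv$, whose $s$-th iterate is constant.

Thus $G$ is unimodular, and $X$ carries a $G$-invariant probability measure
$\mu$. A nonempty open set has positive measure, since finitely many of its
translates cover $X$. The formula $(gf)(x)=f(g\inv\cdot x)$ defines a unitary
representation of $G$ on $L^2(\mu)$.

\subsection{Weak limits}

In this subsection, $G$ is a nilpotent Lie group with a unitary representation
on an arbitrary Hilbert space $\CH$.

\begin{notation}
For $a\in G$, let $L(a)$ be the set of all weak limits of sequences
$(a^{n_i}f)$, where $f\in\CH$ and $n_i\to+\infty$. We say that $W\in\fg$
\emph{fixes} a set $L\subset\CH$ if $\exp(tW)h=h$ for all $t\in\R$ and $h\in L$.
\end{notation}

\begin{lemma}
\label{lem:shear}
If $a\in G$ and $\Ad_a\neq\id$, then some nonzero $W$ in the range of
$\Ad_a-\id$ fixes $L(a)$.
\end{lemma}

\begin{proof}
As $D=\Ad_a-\id$ is nilpotent and nonzero, there exists $Y\in\fg$ with
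$W:=DY\neq0$ and $DW=0$. Then $\Ad_a^nY=Y+nW$. Fix $t\in\R$. As $n\to+\infty$,
$$
u_n:=\exp(tY/n)\to1_G\quad\text{and}\quad
v_n:=a^nu_na^{-n}=\exp(tY/n+tW)\to\exp(tW).
$$
Let $h$ be the weak limit of $(a^{n_i}f)$. For every $f'\in\CH$,
\begin{equation}
\label{eq:shear}
\langle a^nu_nf,f'\rangle=\langle a^nf,v_n\inv f'\rangle.
\end{equation}
Since $u_nf$ and $v_n\inv f'$ converge in norm, the limit along $(n_i)$ gives
$\langle h,f'\rangle=\langle h,\exp(-tW)f'\rangle$. Hence $\exp(tW)h=h$.
\end{proof}

\begin{lemma}
\label{lem:faithful}
Assume that the representation is faithful, and let $L\subset\CH$ be a set
such that $G_0L$ spans a dense subspace of $\CH$. Then no nonzero $W\in\fg$
fixes $L$.
\end{lemma}

\begin{proof}
Otherwise, let $j$ be the largest index for which some nonzero $W\in\fg_j$
fixes $L$. Rescaling $W$, we can assume that $a:=\exp W\neq1_G$. Every $h\in L$
satisfies $a^nh=h$, and so $L\subset L(a)$. The range of
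$\Ad_a-\id=e^{\ad W}-\id$ lies in $\fg_{j+1}$, and so Lemma~\ref{lem:shear} and
the choice of $j$ force $\Ad_a=\id$. Thus $agh=gah=gh$ for all $g\in G_0$ and
$h\in L$. It follows that $a$ acts trivially on $\CH$, contradicting
faithfulness.
\end{proof}

Together, the two lemmas split the representation:

\begin{proposition}
\label{prop:split}
For every $\tau\in G$, there is a closed subspace $\CK\subset\CH$, invariant
under $G_0$ and $\tau^{\pm1}$, such that:
\begin{enumerate}
\item\label{it:mix}
$\tau^nf\to0$ weakly as $n\to+\infty$, for every $f\in\CK^\perp$;
\item\label{it:comm}
$\tau gf=g\tau f$ for every $f\in\CK$ and $g\in G_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Passing to an open subgroup, we assume that $G=\langle G_0,\tau\rangle$. Let
$L=L(\tau)$ and let $\CK$ be the closed linear span of $G_0L$. Since $\tau L=L$
and $\tau$ normalizes $G_0$, both $\CK$ and $\CK^\perp$ are $G$-invariant. If
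$f\in\CK^\perp$, then every weak subsequential limit of the bounded sequence
$(\tau^nf)$ lies in $L\cap\CK^\perp=\{0\}$. This proves~\eqref{it:mix}.

By~\eqref{it:mix}, the set $L(\tau)$ is unchanged when the representation is
restricted to $\CK$, and so for~\eqref{it:comm} we can assume that $\CH=\CK$.
We can also assume that the representation is faithful, as the quotient of $G$
by its kernel is a nilpotent Lie group whose identity component is the image
of $G_0$. Now no nonzero $W$ fixes $L(\tau)$, by Lemma~\ref{lem:faithful}.
Lemma~\ref{lem:shear} then gives $\Ad_\tau=\id$, and $\tau$ commutes with
$G_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

Let $\CK\subset L^2(\mu)$ be the subspace given by
Proposition~\ref{prop:split}. We first show that it is spanned by
eigenfunctions of $\tau$.

Let $dg$ be the Haar measure of $G$ that induces $\mu$ on $X$. Take a
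continuous function $\phi\geq0$ on $G$, with compact support in $G_0$, such
that $\phi(g\inv)=\phi(g)$ and $\int\phi\,dg=1$. For $f\in L^2(\mu)$, set
$$
S_\phi f=\int_G\phi(g)\,gf\,dg.
$$
Substituting $g=xy\inv$ and summing over $\Gamma$, we obtain
$$
S_\phi f(x\Gamma)=\int_X\Bigl(\sum_{\gamma\in\Gamma}\phi(x\gamma y\inv)\Bigr)
f(y\Gamma)\,d\mu(y\Gamma).
$$
The sum is locally finite, and so defines a continuous, real, symmetric kernel
on the compact space $X\times X$. Thus $S_\phi$ is compact and self-adjoint.

The operator $S_\phi$ preserves $\CK$ and, by
Proposition~\ref{prop:split}\eqref{it:comm}, commutes with $\tau$ there. Each
eigenspace of $S_\phi|_\CK$ with nonzero eigenvalue is therefore finite
dimensional and $\tau$-invariant, and so has a basis of eigenfunctions of
$\tau$. By the spectral theorem, the closed span of these eigenspaces contains
$S_\phi f$ for every $f\in\CK$. Since $S_\phi f\to f$ as the support of $\phi$
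shrinks to $1_G$, the eigenfunctions of $\tau$ in $\CK$ span a dense subspace
of $\CK$. Choose a finite or countable orthonormal basis $(e_j)$ of $\CK$ with
$\tau e_j=\lambda_je_j$.

Write $\one_U=h+f$ with $h\in\CK$ and $f\in\CK^\perp$. By
Proposition~\ref{prop:split}\eqref{it:mix},
$\langle f,1\rangle=\langle\tau^nf,1\rangle\to0$, and so
$\norm h\geq\langle h,1\rangle=\mu(U)$. For every $n$,
$$
\mu(U\cap T^{-n}U)=\langle\tau^n\one_U,\one_U\rangle
=\sum_j\lambda_j^n\,|\langle h,e_j\rangle|^2+\langle\tau^nf,f\rangle.
$$
As $R$ is a set of Bohr recurrence, it contains a sequence $n_i\to+\infty$ with
$|\lambda_j^{n_i}-1|<1/i$ for $j\leq i$. Along this sequence, the last term
tends to $0$ and, by dominated convergence, the sum tends to $\norm h^2$. Hence
$$
\lim_{i\to\infty}\mu(U\cap T^{-n_i}U)=\norm h^2\geq\mu(U)^2>0,
$$
and the theorem follows.\qed

\medskip

Openness of $U$ served only to give $\mu(U)>0$, and so we have proved
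measurable recurrence as well. Note also that, as in~\cite{HKM}, the only
frequencies that have to be controlled are eigenvalues of the system.

\section{Commuting translations}
\label{sec:commuting}

\begin{definition}
A set $R\subset\Z^d$ is a \emph{set of Bohr recurrence} if, given $\ve>0$ and
characters $\chi_1,\dots,\chi_k$ of $\Z^d$, some $n\in R$ satisfies
$|\chi_j(n)-1|<\ve$ for $1\leq j\leq k$.
\end{definition}

\begin{notation}
Let $X=G/\Gamma$ be a nilmanifold and let $\tau_1,\dots,\tau_d\in G$ define
commuting translations of $X$. For $n\in\Z^d$, we set
$\tau^n=\tau_1^{n_1}\cdots\tau_d^{n_d}$ and write $T^n$ for the translation by
$\tau^n$.
\end{notation}

\begin{theorem}
\label{th:Zd}
If $R\subset\Z^d$ is a set of Bohr recurrence, then every Borel set
$A\subset X$ satisfies $\sup_{n\in R}\mu(A\cap T^{-n}A)\geq\mu(A)^2$.
\end{theorem}

For $d>1$, the maps $\Ad_{\tau^n}$ can be nontrivial and yet stay bounded along
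a sequence going to infinity, and this requires one more compactness argument.

\begin{proof}
By hypothesis, there is an ultrafilter $p$ on $R$ along which every character
of $\Z^d$ tends to $1$. Let $P$ be the weak limit along $p$ of the operators
$\tau^n$ on $L^2(\mu)$, let $L$ be its range, and let $\CK$ be the closed span
of $G_0L$. Since $P$ commutes with each $\tau_j$, the space $\CK$ is invariant
under $\langle G_0,\tau_1,\dots,\tau_d\rangle$. Thus
$P\CK^\perp\subset L\cap\CK^\perp=\{0\}$ and $L=P\CK$. It suffices to show that
$P$ is the identity on $\CK$. Indeed, $P$ is then an orthogonal projection
with $P1=1$, and
$$
\lim_p\mu(A\cap T^{-n}A)=\norm{P\one_A}^2\geq\mu(A)^2.
$$

Let $G'$ be the quotient of $\langle G_0,\tau_1,\dots,\tau_d\rangle$ that acts
faithfully on $\CK$, and fix a norm on its Lie algebra $\fg'$. Let $M_n$ be the
adjoint action of $\tau^n$ on $\fg'$. It is unipotent, and $n\mapsto M_n$ is a
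homomorphism because the $\tau_j$ commute in $G'$.

Suppose that $\lim_p\norm{M_n}=+\infty$. Choose $Y_n\in\fg'$ with
$\norm{M_nY_n}=1$ and $\lim_pY_n=0$, and set $W=\lim_pM_nY_n\neq0$.
Identity~\eqref{eq:shear} holds on $\CK$ with $\tau^n$, $\exp(tY_n)$, and
$\exp(tM_nY_n)$ in place of $a^n$, $u_n$, and $v_n$. Its limit along $p$ shows
that $W$ fixes $L$, contradicting Lemma~\ref{lem:faithful}. Therefore $p$
contains $R\cap E_C$ for some $C$, where
$E_C=\{n\in\Z^d\colon\norm{M_n}\leq C\}$.

Give the unitary group $\mathrm U(\CK)$ the strong operator topology, for which
it is a metrizable topological group, and define
$$
\rho(n)=(\tau^n|_\CK,M_n)\in\mathrm U(\CK)\times\mathrm{SL}(\fg').
$$

\begin{claim*}
For every $C$, the set $\rho(E_C)$ is relatively compact.
\end{claim*}

Assume the claim and let $B$ be the closure of $\rho(\Z^d)$. This abelian group
is locally compact, since its open subset defined by $\norm M<C$ lies in the
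closure of $\rho(E_C)$. The claim also shows that $b=\lim_p\rho(n)$ exists in
$B$. For every continuous character $\chi$ of $B$, we have
$\chi(b)=\lim_p\chi(\rho(n))=1$. The characters of a locally compact abelian
group separate its points, and so $b$ is the identity element. Hence $P$ is
the identity on $\CK$.

It remains to prove the claim. As $\det M_n=1$, the maps $M_{-n}$ are also
bounded for $n\in E_C$, and so $E=E_C\cup(-E_C)$ is contained in some $E_{C'}$.
It follows that $\tau^{-n}g\tau^n\to1$ in $G'$ as $g\to1_G$, uniformly for
$n\in E$. For $f\in\CK$ and $S_\phi$ as in Section~\ref{sec:proof},
$$
\norm{S_\phi\tau^nf-\tau^nf}\leq
\sup_{g\in\supp\phi}\norm{\tau^{-n}g\tau^nf-f},
$$
and this tends to $0$ uniformly on $E$ as the support of $\phi$ shrinks. Since
$S_\phi$ is compact, $\{\tau^nf\colon n\in E\}$ is totally bounded. By a
diagonal argument over a countable dense subset of $\CK$, every sequence in
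$E_C$ has a subsequence along which $M_n$ converges and both $\tau^n$ and
$\tau^{-n}$ converge strongly on $\CK$. These last two limits are mutually
inverse isometries, and so they belong to $\mathrm U(\CK)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS}
E.~Ackelsberg, F.~K.~Richter, and O.~Shalom.
On the maximal spectral type of nilsystems. arXiv:2307.07213.

\bibitem{AGH}
L.~Auslander, L.~Green, and F.~Hahn.
\emph{Flows on homogeneous spaces}. Ann. of Math. Studies 53,
Princeton University Press, 1963.

\bibitem{BM}
M.~B.~Bekka and M.~Mayer.
\emph{Ergodic theory and topological dynamics of group actions on homogeneous
spaces}. Cambridge University Press, 2000.

\bibitem{DHM}
S.~Donoso, F.~Hern\'andez, and A.~Maass.
On recurrence for $\Z^d$-Weyl systems. arXiv:2402.16838.

\bibitem{EW}
M.~Einsiedler and T.~Ward.
\emph{Homogeneous dynamics and applications}. Book draft.

\bibitem{FK}
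N.~Frantzikinakis and B.~Kuca.
Degree lowering for ergodic averages along arithmetic progressions.
arXiv:2212.09819.

\bibitem{GGPS}
I.~M.~Gelfand, M.~I.~Graev, and I.~I.~Piatetski-Shapiro.
\emph{Representation theory and automorphic functions}. Saunders, 1969.

\bibitem{GKR}
D.~Glasscock, A.~Koutsogiannis, and F.~K.~Richter.
On Katznelson's Question for skew product systems. arXiv:2106.11393.

\bibitem{griesmer}
J.~T.~Griesmer.
\emph{Ergodic averages, correlation sequences, and sumsets}.
Ph.D. thesis, The Ohio State University, 2009.

\bibitem{hernandez}
F.~Hern\'andez.
Structure and spectrum of nonergodic nilsystems. arXiv:2602.21021.

\bibitem{HKM1}
B.~Host, B.~Kra, and A.~Maass.
Complexity of nilsystems and systems lacking nilfactors. arXiv:1203.3778.

\bibitem{HKM}
B.~Host, B.~Kra, and A.~Maass.
Variations on topological recurrence.
\emph{Monatsh. Math.} 179 (2016), 57--89. arXiv:1408.2728.

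\bibitem{HM}
R.~E.~Howe and C.~C.~Moore.
Asymptotic properties of unitary representations.
\emph{J. Funct. Anal.} 32 (1979), 72--96.

\bibitem{katznelson}
Y.~Katznelson.
Chromatic numbers of Cayley graphs on $\Z$ and recurrence.
\emph{Combinatorica} 21 (2001), 211--219.

\bibitem{mautner}
F.~I.~Mautner.
Geodesic flows on symmetric Riemann spaces.
\emph{Ann. of Math.} 65 (1957), 416--431.

\bibitem{moore}
C.~C.~Moore.
The Mautner phenomenon for general unitary representations.
\emph{Pacific J. Math.} 86 (1980), 155--169.

\bibitem{parry}
W.~Parry.
Spectral analysis of $G$-extensions of dynamical systems.
\emph{Topology} 9 (1970), 217--224.

\end{thebibliography}

\end{document}
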